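\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rC}{\mathrm{C}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rl}{\rtimes_\lambda}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Bor}{Bor}
\DeclareMathOperator{\osc}{osc}

\title[Intermediate subalgebras for non-exact groups]{Intermediate subalgebras for reduced crossed products of non-exact groups}
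\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be an action of a discrete group $\Gamma$ on a unital C*-algebra $A$. Kennedy and Ursu obtained a Galois correspondence between intermediate C*-algebras for $A \subseteq A \rtimes_{\alpha,\lambda} \Gamma$ and partial subactions of $\alpha$, provided that $\alpha$ is pointwise residually properly outer and $\Gamma$ has the approximation property. We allow any group of order greater than four, exact or not. We characterize the actions that admit the correspondence when $A$ belongs to a class containing all type I algebras and all algebras with Hausdorff primitive ideal space, and for arbitrary $A$ when $\alpha$ is almost periodic. For almost periodic actions on exact C*-algebras and for distal actions on compact spaces, the outerness condition alone is necessary and sufficient. In particular, the correspondence holds for a free minimal action of a non-exact group on the Cantor set.
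\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to study an inclusion of C*-algebras is to determine all of the C*-algebras that lie in between. This paper is about the inclusion
\[ A \subseteq A \rtimes_{\alpha,\lambda} \Gamma \]
of a unital C*-algebra $A$ in its reduced crossed product by an action $\alpha$ of a discrete group $\Gamma$. The evident intermediate C*-algebras are the reduced crossed products of partial subactions of $\alpha$, which are densely spanned by subspaces $I_g\lambda_g$ for ideals $I_g \triangleleft A$. We say that $\alpha$ \emph{admits a Galois correspondence} if there are no others. Kennedy and Ursu \cite{KU} posed the following problem.

\begin{problem}
Determine which actions of discrete groups on unital C*-algebras admit a Galois correspondence.
\end{problem}

We first recall what is known. Cameron and Smith \cite{CS} established the correspondence for outer actions on simple C*-algebras, and Kwa\'sniewski and Meyer \cite{KM} recently extended this to Fell bundles with simple unit fibre. Brown, Exel, Fuller, Pitts and Reznikoff \cite{BEFPR} treated free actions on compact spaces by groups with the approximation property. There are versions for \'etale groupoids under similar approximation hypotheses \cite{AAK,LQH}.

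The closest result to ours is the main theorem of \cite{KU}: if $\Gamma$ has the approximation property, then every \emph{pointwise residually properly outer} action of $\Gamma$ admits a Galois correspondence. This outerness condition, recalled in Section~\ref{sec:KU}, amounts to freeness when $A$ is commutative. It is also shown in \cite{KU} to be necessary, except possibly when all non-trivial rigid stabilizers have order two.

Groups with the approximation property are exact, so this theorem says nothing about non-exact groups. These groups are our main concern. Instead of restricting the group, we ask which property of the action is needed. Let $E : A \rtimes_{\alpha,\lambda}\Gamma \to A$ be the canonical conditional expectation, and for an ideal $J \triangleleft A$ consider the condition
\begin{equation}\label{eq:exact}
b \in A \rtimes_{\alpha,\lambda}\Gamma,\quad E(b^*b) \in J \quad \Longrightarrow \quad b \in \overline{(A \rtimes_{\alpha,\lambda}\Gamma)J}.
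\end{equation}
The action is \emph{exact} in the sense of Sierakowski \cite{Sie} if \eqref{eq:exact} holds for every invariant ideal. We call it \emph{hereditarily exact} if \eqref{eq:exact} holds for every ideal, invariant or not. Our first result is the following criterion.

\begin{thmintro}\label{thm:criterion}
Let $\alpha$ be an action of a discrete group $\Gamma$ with $|\Gamma| > 4$ on a unital C*-algebra $A$. Assume at least one of the following.
\begin{enumerate}[\upshape(a)]
\item $A$ has a (possibly transfinite) composition series whose successive quotients have Hausdorff primitive ideal spaces.
\item $A$ is separable, and all but countably many points of $\Prim(A)$ are locally closed.
\item There is a normal subgroup $N \triangleleft \Gamma$ with $\Gamma/N$ exact, such that $N$ either fixes every ideal of $A$ or acts almost periodically.
\end{enumerate}
Then $\alpha$ admits a Galois correspondence if and only if it is pointwise residually properly outer and hereditarily exact.
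\end{thmintro}

Here an action is \emph{almost periodic} if every orbit in $A$ is relatively compact in norm. Hypothesis (a) covers commutative algebras, type I algebras, continuous fields of simple algebras and algebras with finitely many ideals. Hypothesis (b) covers separable algebras whose primitive ideal space is countable or $T_1$. Actions of exact groups satisfy (c) and are always hereditarily exact (Proposition~\ref{prop:normal}), so the theorem of Kennedy and Ursu is a special case.

The ``only if'' direction uses none of (a)--(c), and the ``if'' direction does not use $|\Gamma|>4$. The bound on $|\Gamma|$ is sharp, by an example for $\mathbb{Z}/4\mathbb{Z}$ in \cite[Section~4.2]{KU}.

The main step is to show that hereditary exactness forces $E^{**}$ to remain faithful after the support projections of all ideals of $A$ are adjoined to the crossed product. We call this stronger property \emph{central exactness}. Together with pointwise residual proper outerness, it yields the correspondence for every $A$ and $\Gamma$ (Proposition~\ref{prop:synthesis}). We do not know whether (a)--(c) can be dropped from Theorem~\ref{thm:criterion}. Outside these cases we have a necessary condition and a sufficient condition, but no characterization.

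The next two results show that, for large classes of actions, non-exactness of the group is no obstruction. For almost periodic actions only the invariant ideals matter, and often not even those.

\begin{thmintro}\label{thm:ap}
Let $\alpha$ be an almost periodic action of a discrete group $\Gamma$ with $|\Gamma|>4$ on a unital C*-algebra $A$. Then $\alpha$ admits a Galois correspondence if and only if it is pointwise residually properly outer and exact. If the C*-algebra $A$ is exact, or just locally reflexive, then $\alpha$ admits a Galois correspondence if and only if it is pointwise residually properly outer.
\end{thmintro}

In the commutative case we can go beyond almost periodicity. An action on a compact space $X$ is \emph{distal} if the orbit closure of each pair of distinct points misses the diagonal of $X \times X$.

\begin{thmintro}\label{thm:distal}
A distal action of a discrete group $\Gamma$ on a compact Hausdorff space admits a Galois correspondence if and only if it is free or $|\Gamma| \leq 2$.
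\end{thmintro}

The proofs of Theorems~\ref{thm:ap} and~\ref{thm:distal} do not sum Fourier series. They use completely positive maps that smooth the Fourier coefficients, built from almost invariant kernels near the diagonal. Even a slight departure from distality can destroy the conclusion. Recall that an extension of compact metrizable systems is \emph{almost one-to-one} if the fibres over a dense $G_\delta$ set are singletons.

\begin{thmintro}\label{thm:failure}
Let $\Gamma$ be a countable non-exact group. Every free minimal action of $\Gamma$ on a compact metrizable space has a free minimal metrizable almost one-to-one extension that does not admit a Galois correspondence.
\end{thmintro}

Osajda \cite{Osa} constructed finitely generated residually finite non-exact groups. Such a group acts freely, minimally and distally on its profinite completion, which is a Cantor set. By Theorem~\ref{thm:distal} this action admits a Galois correspondence, although neither the group nor the crossed product is exact. By Theorem~\ref{thm:failure}, some almost one-to-one extension of it does not. Minimal actions are trivially exact, so this also shows that the non-invariant ideals in Theorem~\ref{thm:criterion} cannot be ignored.

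Several ideas used below come from earlier work. We rely throughout on the averaging theorem of \cite{KU}. The use of biduals to prove slice map results goes back to Archbold and Batty \cite{AB} and Effros and Haagerup \cite{EH}, and biduals of crossed products were used in a related way by Matsumura \cite{Mat}. Our almost invariant kernels are a topological relative of the weak compactness of Ozawa and Popa \cite{OP}. Theorem~\ref{thm:failure} is built on the ghost operators of Roe and Willett \cite{RW}. Suzuki \cite{Suz} constructed exotic intermediate algebras for a different inclusion of crossed products.

\section{Preliminaries}

Throughout, $\alpha$ is an action of a discrete group $\Gamma$ on a unital C*-algebra $A$, and $R = A \rtimes_{\alpha,\lambda}\Gamma$. The Fourier coefficients of $b \in R$ are $b_g = E(b\lambda_g^*)$. Ideals are closed and two-sided, but need not be invariant. Approximate units are increasing nets of positive contractions, and $\otimes$ is the minimal tensor product. States and representations are extended normally to the bidual without change of notation. We refer to \cite{BO} for reduced crossed products and exactness.

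For a compact $\Gamma$-space $X$, let $\Bor(X)$ be the C*-algebra of bounded Borel functions. The representations $\Pi_x$ of $\Bor(X)\rl\Gamma$ on $\ell^2(\Gamma)$, given for $x \in X$ by
\[ \Pi_x(f\lambda_g)\delta_h = f(ghx)\,\delta_{gh}, \]
are jointly faithful.

\subsection{Partial subactions and pointwise residual proper outerness}\label{sec:KU}

A \emph{partial subaction} of $\alpha$ is given by ideals $(I_g)_{g\in\Gamma}$ satisfying
\begin{equation}\label{eq:partial}
I_e = A, \qquad \alpha_g(I_{g^{-1}}) = I_g, \qquad I_g \cap \alpha_g(I_h) \subseteq I_{gh}.
\end{equation}
Its reduced crossed product is the closed span of the spaces $I_g\lambda_g$ in $R$ \cite[Proposition~2.2]{KU}. If $B$ is any intermediate C*-algebra, then the ideals $I_g = \{a \in A : a\lambda_g \in B\}$ satisfy \eqref{eq:partial}, because $B$ is closed under adjoints and products.

An automorphism of a C*-algebra is \emph{quasi-inner} if its extension to the injective envelope is inner. It is \emph{properly outer} if this extension is not inner on any nonzero invariant direct summand. The action $\alpha$ is \emph{pointwise residually properly outer} if $\alpha_g$ induces a properly outer automorphism of $A/J$ whenever $g \neq e$ and $J$ is a proper ideal with $\alpha_g(J)=J$. The \emph{rigid stabilizer} of an ideal $J$ is the subgroup
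\[ \Gamma_J = \{ g \in \Gamma : \alpha_g(J) = J \text{ and } \alpha_g \text{ is quasi-inner on } A/J \}. \]

We will use the following results of Kennedy and Ursu \cite[Corollary~3.8, Remark~4.2, Theorem~2 and Lemma~4.5]{KU}. None of them requires the approximation property.

\begin{theorem}[Kennedy--Ursu]\label{thm:KU}\leavevmode
\begin{enumerate}[\upshape(1)]
\item If $\alpha$ is pointwise residually properly outer, then every intermediate C*-algebra that contains $b \in R$ contains $b_g\lambda_g$ for all $g\in\Gamma$.
\item If $\alpha$ is not pointwise residually properly outer, then $\Gamma_J \neq \{e\}$ for some proper ideal $J$.
\item If $|\Gamma_J| \geq 3$ for some proper ideal $J$, then $\alpha$ does not admit a Galois correspondence.
\item If $\gamma$ is a quasi-inner automorphism of a unital C*-algebra and $\gamma^2 = \id$, then there are a $\gamma$-invariant essential ideal $I$ and a self-adjoint unitary $u \in M(I)$ implementing $\gamma|_I$.
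\end{enumerate}
\end{theorem}

By (1), a pointwise residually properly outer action admits a Galois correspondence as soon as
\begin{equation}\label{eq:synthesis}
b \in \ca\bigl(A \cup \{b_g\lambda_g : g \in \Gamma\}\bigr) \quad \text{for every } b \in R.
\end{equation}

\subsection{Support projections and central exactness}

For an ideal $J \triangleleft A$, let $p_J \in A^{**} \subseteq R^{**}$ be its support projection, and let $q_J = 1-p_J$. These projections are central in $A^{**}$ and satisfy
\[ p_Ip_J = p_{I\cap J}, \qquad q_Iq_J = q_{I+J}, \qquad \lambda_gp_J\lambda_g^* = p_{\alpha_g(J)}. \]

\begin{lemma}\label{lem:closed}
For $b \in R$ we have $\|bq_J\| = \operatorname{dist}(b,\overline{RJ})$. In particular $Rq_J$ is norm closed, and the conclusion of \eqref{eq:exact} is equivalent to $bq_J=0$.
\end{lemma}

\begin{proof}
The inequality $\leq$ is clear. Let $(e_i)$ be an approximate unit for $J$. The elements $b(1-e_i)b^*$ are continuous functions on the compact state space of $R$, and they decrease pointwise to $bq_Jb^*$. Hence their norms decrease to $\|bq_J\|^2$. Since $\|b-be_i\|^2 \leq \|b(1-e_i)b^*\|$, the reverse inequality follows.
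\end{proof}

Let $\tA$ and $\tR$ be the C*-algebras obtained by adjoining all of the projections $p_J$ to $A$ and to $R$ respectively. Then $\tR$ is the closed span of the spaces $\tA\lambda_g$, and also of the spaces $Rp_J$. The map $E^{**}$ restricts to a conditional expectation $\tE : \tR \to \tA$ that vanishes on $\tA\lambda_g$ for $g \neq e$. By \cite[Chapter~19]{Exel}, there is therefore a surjective *-homomorphism
\[ \kappa : \tR \to \tA \rl \Gamma, \qquad \kappa(x\lambda_g) = x\lambda_g, \]
with kernel $\cG = \{ y \in \tR : \tE(y^*y) = 0\}$.

\begin{definition}
The action $\alpha$ is \emph{centrally exact} if $\cG = 0$.
\end{definition}

If $E(b^*b) \in J$, then $bq_J \in \cG$. Thus central exactness implies hereditary exactness. We record two more facts about $\tA$ and $\tR$.

\begin{lemma}\label{lem:prime}
For every prime ideal $P \triangleleft A$ there is a *-homomorphism $\chi_P : \tA \to A/P$ that extends the quotient map and sends $p_J$ to $0$ if $J \subseteq P$ and to $1$ otherwise.
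\end{lemma}

\begin{proof}
Let $x = \sum_i a_ip_{J_i}$ be a finite sum. Let $a$ be the sum of the $a_i$ for which $J_i \not\subseteq P$, and let $I$ be the intersection of the corresponding $J_i$. For $c \in I$ we have $xcq_P = acq_P$, so $\|ac+P\| \leq \|x\|\|c\|$. Since $P$ is prime, the image of $I$ in $A/P$ is nonzero, hence essential. Thus $\|a+P\| \leq \|x\|$, and $x \mapsto a+P$ extends to a contraction on $\tA$. It preserves adjoints, and it is multiplicative because $P$ is prime.
\end{proof}

\begin{lemma}\label{lem:atomic}
If $\pi(\cG)=0$ for every irreducible representation $\pi$ of $R$, then $\alpha$ is centrally exact.
\end{lemma}

\begin{proof}
The atomic representation of $R$ is injective on the norm-closed real span of the suprema in $R^{**}$ of bounded increasing nets of self-adjoint elements of $R$ \cite[4.3.13 and 4.3.15]{Ped}. Each $cp_Jc^*$ with $c \in R$ is such a supremum. By polarization these elements span a dense subspace of $\tR$. Hence the atomic representation is injective on the self-adjoint part of $\tR$.
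\end{proof}

\section{Sufficient conditions for a Galois correspondence}

We first show that central exactness implies \eqref{eq:synthesis}. The rest of the section establishes central exactness in the situations described in the introduction. Section~\ref{sec:lusin} does this by passing to subquotients on which the support projections become multipliers. Sections~\ref{sec:smoothing}--\ref{sec:distal} do it by approximating these projections with continuous functions.

\subsection{Centrally exact actions}

\begin{proposition}\label{prop:synthesis}
A centrally exact action satisfies \eqref{eq:synthesis}. If it is also pointwise residually properly outer, then it admits a Galois correspondence.
\end{proposition}

\begin{proof}
Fix $b \in R$, and let $B$ be the C*-algebra in \eqref{eq:synthesis}. Let $p_g$ be the support projection of $I_g = \{a \in A : a\lambda_g \in B\}$. We claim that
\[ \Theta\Bigl(\sum x_g\lambda_g\Bigr) = \sum p_gx_g\lambda_g \]
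extends to a contraction on $\tA\rl\Gamma$.

It suffices to check this in the regular representation induced by an irreducible representation $\varrho$ of $\tA$. There, $\sum x_g\lambda_g$ is the matrix with $(g,h)$ entry $\varrho(\alpha_{g^{-1}}(x_{gh^{-1}}))$, and $\Theta$ multiplies this entry by
\[ t_{g,h} = \varrho(\alpha_{g^{-1}}(p_{gh^{-1}})) \in \{0,1\}. \]
The three conditions in \eqref{eq:partial} give $t_{g,g}=1$, $t_{g,h}=t_{h,g}$ and $t_{g,h}t_{h,k} \leq t_{g,k}$. So $t$ is the indicator function of an equivalence relation on $\Gamma$, and $\Theta$ is a block diagonal compression. This proves the claim.

By central exactness, $\Theta$ is a contraction on $\tR \subseteq R^{**}$. The elements $\Theta(b)$ and $b$ have the same Fourier coefficients, so they are equal. Choose finitely supported $c_n \in R$ with $c_n \to b$. Then $\Theta(c_n) \to b$ in norm, and each $\Theta(c_n)$ lies in the weak* closure of $B$ in $R^{**}$. Hence $b \in B$ by the Hahn--Banach theorem.
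\end{proof}

\begin{proposition}\label{prop:normal}
Let $N \triangleleft \Gamma$ be a normal subgroup with $\Gamma/N$ exact. If $\alpha|_N$ is centrally exact, then so is $\alpha$. In particular, every action of an exact group is centrally exact.
\end{proposition}

\begin{proof}
Let $S = \ca_\lambda(\Gamma/N)$, with its faithful trace $\tau$. By Fell's absorption principle, $\delta(a\lambda_g) = a\lambda_g\otimes\lambda_{gN}$ defines an injective *-homomorphism $\delta : R \to R\otimes S$. Since $S$ is exact, the canonical inclusion of the algebraic tensor product of $R^{**}$ and $S$ in $(R\otimes S)^{**}$ is isometric for the minimal norm \cite[Section~9.2]{BO}. Hence $\delta^{**}$ restricts to an injective *-homomorphism $\tR \to \tR\otimes S$.

It follows that $\tE_N = (\id\otimes\tau)\circ\delta^{**}$ is a faithful conditional expectation from $\tR$ onto the closed span of the spaces $\tA\lambda_g$ with $g \in N$. By hypothesis $\tE$ is faithful on this subalgebra. So $\tE = \tE\circ\tE_N$ is faithful.
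\end{proof}

\subsection{From hereditary exactness to central exactness}\label{sec:lusin}

\begin{lemma}\label{lem:split}
Suppose that $\alpha$ is hereditarily exact. Let $y \in \cG$, and let $I,J \triangleleft A$ be ideals with $yIq_J \subseteq Rq_J$. Then $yp_Iq_J=0$.
\end{lemma}

\begin{proof}
For $x \in I$, write $yxq_J = bq_J$ with $b \in R$. Then $E(b^*b)q_J = x^*\tE(y^*y)xq_J = 0$. So $E(b^*b)\in J$, and therefore $yxq_J = bq_J=0$. Now let $x$ run through an approximate unit for $I$.
\end{proof}

\begin{proposition}\label{prop:fixed}
A hereditarily exact action that fixes every ideal is centrally exact.
\end{proposition}

\begin{proof}
In this case every $p_J$ is central in $\tR$. The C*-algebra generated by $R$ and finitely many of these projections is a finite direct sum of algebras of the form $Rp_Iq_J$. By Lemma~\ref{lem:split}, the ideal $\cG$ meets each of these trivially. So $\kappa$ is isometric on a dense subalgebra of $\tR$.
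\end{proof}

\begin{proposition}\label{prop:lusin}
If $A$ satisfies hypothesis {\upshape(a)} or {\upshape(b)} of Theorem~\ref{thm:criterion}, then every hereditarily exact action on $A$ is centrally exact.
\end{proposition}

\begin{proof}
Let $y \in \cG$. If $y \neq 0$, then the supremum of all central projections $r \in A^{**}$ with $yr=0$ is not $1$, so some state of $A$ vanishes on it. It therefore suffices to fix a state $\varphi$ of $A$ and to find a central projection $r \in A^{**}$ with $yr=0$ and $\varphi(r)>0$.

Choose a sequence of ideals $(J_n)$ such that $y$ is in the closed span of the spaces $Rp_{J_n}$. Call a pair of ideals $(I,J)$ \emph{splitting} if
\[ xp_{J_n}q_J \in Aq_J \quad \text{for all } x \in I \text{ and all } n. \]
For such a pair $yIq_J \subseteq Rq_J$, because $Rq_J$ is closed. Hence $yp_Iq_J=0$ by Lemma~\ref{lem:split}.

\emph{Hypothesis} (a). The support projections of the successive quotients sum to $1$. So there are ideals $I_0 \subseteq I$ such that $T = \Prim(I/I_0)$ is locally compact Hausdorff and $\varphi(p_Iq_{I_0})>0$. For an open set $O \subseteq T$, let $I_O$ be the corresponding ideal between $I_0$ and $I$. By the Dauns--Hofmann theorem, $\varphi$ defines a nonzero finite Radon measure $\mu$ on $T$ with $\mu(O) = \varphi(p_{I_O}q_{I_0})$.

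Let $O_n \subseteq T$ be the open set corresponding to the image of $I\cap J_n$. By Lusin's theorem there is a compact set $Z \subseteq T$ with $\mu(Z)>0$ such that every $O_n\cap Z$ is clopen in $Z$. Put $J = I_{T\setminus Z}$. Then $\Prim(I/J)=Z$, so the image of each $I\cap J_n$ in $I/J$ is a direct summand. Thus $(I,J)$ is splitting, and $\varphi(p_Iq_J)=\mu(Z)>0$.

\emph{Hypothesis} (b). By Choquet's theorem, $\varphi$ is the barycentre of a probability measure $\mu$ on the Polish space of pure states. For a pure state $\omega$, let $\pi_\omega$ be its GNS representation and let $P_\omega = \ker\pi_\omega$. Ideals have sequential approximate units and $p_Iq_J = p_I - p_{I\cap J}$, so
\begin{equation}\label{eq:choquet}
\varphi(p_Iq_J) = \mu\{\omega : I \not\subseteq P_\omega,\ J \subseteq P_\omega\}.
\end{equation}
For $a \in A$, the function $\omega\mapsto\|\pi_\omega(a)\|$ is lower semicontinuous, hence Borel.

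Choose a sequence of ideals $(L_m)$ such that every ideal is the closed sum of the $L_m$ that it contains. Let $\Omega_m$ be the set of $\omega$ such that $\pi_\omega(L_m)$ is nonzero and is contained in every nonzero $\pi_\omega(L_k)$, hence in every nonzero ideal of $\pi_\omega(A)$. This is a Borel set. Indeed, if $(e_i)$ is a sequential approximate unit for $L_k$, then $\pi_\omega(L_m)\subseteq\pi_\omega(L_k)$ if and only if $\|\pi_\omega(x-xe_i)\|\to0$ for all $x$ in a countable dense subset of $L_m$. If $P_\omega$ is locally closed, then $\pi_\omega(A)$ has a smallest nonzero ideal, so $\omega$ belongs to some $\Omega_m$.

Suppose first that $\mu(\Omega_m)>0$ for some $m$. By Lusin's theorem and separability, there is a compact set $Z \subseteq \Omega_m$ with $\mu(Z)>0$ on which all of the functions $\omega\mapsto\|\pi_\omega(a)\|$ and $\omega\mapsto\omega(p_{J_n})$ are continuous. Put $I = L_m$ and $J = \bigcap_{\omega\in Z}P_\omega$. Then $\varphi(p_Iq_J)>0$ by \eqref{eq:choquet}.

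To see that $(I,J)$ is splitting, let $x \in I$ and let $(e_i)$ be an approximate unit for $J_n$. On the compact set $Z' = \{\omega\in Z : \omega(p_{J_n})=1\}$ we have $\pi_\omega(x)\in\pi_\omega(J_n)$. So $\|\pi_\omega(x(1-e_i)x^*)\|$ decreases to zero on $Z'$, uniformly by Dini's theorem. On $Z\setminus Z'$ we have $\pi_\omega(xe_i)=0$. Hence $(xe_i)$ is Cauchy modulo $J$, and $xp_{J_n}q_J = \lim_i xe_iq_J$ belongs to $Aq_J$.

Suppose next that $\mu(\Omega_m)=0$ for all $m$. By (b), there is a primitive ideal $P$ with $\mu\{\omega : P_\omega=P\}>0$. Let
\[ r_P = \inf\{p_Iq_P : I\triangleleft A,\ I \not\subseteq P\}. \]
The infimum may be taken over the finite intersections of those $L_m$ that are not contained in $P$, so $\varphi(r_P)>0$ by \eqref{eq:choquet}. It remains to show that $yr_P=0$.

The projections $r_P$ for distinct primitive ideals are orthogonal, and $\lambda_gr_P\lambda_g^* = r_{\alpha_g(P)}$. Moreover, $xr_P = ar_P$ whenever $x \in \tA$ and $\chi_P(x)=a+P$. Let $\Lambda = \{g : \alpha_g(P)=P\}$. For a finite sum $w = \sum x_g\lambda_g \in \tR$, it follows that
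\[ r_Pwr_P = cr_P, \quad \text{where } c = \sum_{g\in\Lambda}a_g\lambda_g \text{ and } a_g+P = \chi_P(x_g). \]
Multiplication by $q_P$ is a *-homomorphism on $A\rl\Lambda$. By hereditary exactness it factors through $(A/P)\rl\Lambda$. Since $\chi_P$ is $\Lambda$-equivariant, we obtain
\[ \|r_Pwr_P\| \leq \|cq_P\| \leq \Bigl\|\sum_{g\in\Lambda}\chi_P(x_g)\lambda_g\Bigr\|_{(A/P)\rl\Lambda} \leq \|\kappa(w)\|. \]
By continuity, $\|r_Pwr_P\|\leq\|\kappa(w)\|$ for all $w \in \tR$. Taking $w=y^*y$ gives $yr_P=0$.
\end{proof}

\subsection{Smoothing Borel coefficients}\label{sec:smoothing}

We now want to approximate Borel coefficients by continuous ones without increasing the reduced norm. On a compact group, convolution does this, but it only converges in Haar measure. A representation of the crossed product may live on a singular measure, so the smoothing has to be adapted to the measure.

\begin{definition}
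A compact $\Gamma$-space $Y$ \emph{admits mollifiers} if it has an invariant Radon probability measure $\nu$ with the following property. For every finite set $F\subseteq\Gamma$, every $\eps>0$ and every open neighbourhood $U$ of the diagonal in $Y\times Y$, there is a continuous function $m : Y\times Y\to[0,\infty)$ that vanishes outside $U$ and satisfies
\[ \int m(x,z)\,d\nu(z)=1, \qquad \int|m(gx,gz)-m(x,z)|\,d\nu(z)\leq\eps \]
for all $x\in Y$ and $g\in F$. We call $m$ an \emph{$(F,\eps,U)$-mollifier}.
\end{definition}

For example, suppose that $\Gamma$ acts on a compact group $G$ by left translations. Then $G$ admits mollifiers: take Haar measure and $m(x,z)=f(x^{-1}z)$, where $f$ is a continuous probability density supported near the identity.

\begin{lemma}\label{lem:vectors}
Suppose that $Y$ admits mollifiers with respect to $\nu$, and let $\mu$ be a quasi-invariant Radon probability measure on $Y$. Let $\sigma$ be the Koopman representation of the diagonal action on $\cH = L^2(Y\times Y,\nu\otimes\mu)$, and let $\Bor(Y)$ act on $\cH$ by multiplication in the second variable. Then there is a net of continuous maps $\eta_i$ from $Y$ to the unit sphere of $\cH$ such that, for all $f\in\Bor(Y)$ and $g\in\Gamma$, the functions
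\[ x\mapsto\langle f\sigma_g\eta_i(g^{-1}x),\eta_i(x)\rangle \]
converge to $f$ in $\mu$-measure.
\end{lemma}

\begin{proof}
The net is indexed by the triples $(F,\eps,U)$. Given a mollifier $m$ for such a triple, put
\[ M(z)=\int m(y,z)\,d\mu(y), \qquad h(z,y)=\frac{m(y,z)}{M(z)}, \]
with $h(z,y)=1$ if $M(z)=0$. Each $h_z = h(z,\cdot)$ is a probability density for $\mu$, and $M(z)h(z,y)=m(y,z)$ almost everywhere. Define
\[ \eta(x)(z,y)=\bigl(m(x,z)h(z,y)\bigr)^{1/2}. \]
This is a unit vector. It depends continuously on $x$, since $\|\zeta-\zeta'\|_2^2\leq\|\zeta^2-\zeta'^2\|_1$ for non-negative functions $\zeta,\zeta'$. For $s\in\rC(Y)$ write $\osc_U(s)=\sup_{(x,z)\in U}|s(x)-s(z)|$, which tends to zero along the net.

Consider the probability measure $m(x,z)h(z,y)\,d\mu(x)\,d\nu(z)\,d\mu(y)$. Its marginals in $x$ and in $y$ are both $\mu$, and it is concentrated where $(x,z)\in U$ and $(y,z)\in U$. Hence for every $s\in\rC(Y)$,
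\[ \int|\langle f\eta(x),\eta(x)\rangle-f(x)|\,d\mu(x)\leq2\|f-s\|_{L^1(\mu)}+2\osc_U(s). \]
This proves the assertion for $g=e$. It now suffices to show that $\|\sigma_g\eta(g^{-1}x)-\eta(x)\|\to0$ in $\mu$-measure.

Assume that $g^{-1}\in F$, let $\rho=d(g_*\mu)/d\mu$, and put
\[ m'(x,z)=m(g^{-1}x,g^{-1}z), \quad h'(z,y)=h(g^{-1}z,g^{-1}y)\rho(y), \quad M'(z)=M(g^{-1}z). \]
Then $\sigma_g\eta(g^{-1}x)$ is the function $(m'(x,z)h'(z,y))^{1/2}$, and each $h'_z$ is a probability density for $\mu$. Also $M'(z)=\int m'(x,z)\rho(x)\,d\mu(x)$, and $M'(z)h'(z,y)=m'(y,z)\rho(y)$ almost everywhere. The triangle inequality gives
\[ \int\|\sigma_g\eta(g^{-1}x)-\eta(x)\|^2\rho(x)\,d\mu(x)\leq\eps+\int M'(z)\|h'_z-h_z\|_1\,d\nu(z). \]
For every number $t\geq0$,
\[ M'(z)\|h'_z-h_z\|_1\leq\|M'(z)h'_z-th_z\|_1+|t-M'(z)|\leq2\|M'(z)h'_z-th_z\|_1. \]
Take $t=s(z)M(z)$, where $s\in\rC(Y)$ is non-negative. Then
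\begin{align*}
\int M'(z)\|h'_z-h_z\|_1\,d\nu(z)&\leq2\iint|m'(y,z)\rho(y)-m(y,z)s(z)|\,d\mu(y)\,d\nu(z)\\
&\leq2\bigl(\eps+\|\rho-s\|_{L^1(\mu)}+\osc_U(s)\bigr).
\end{align*}
Since $s$ can be chosen arbitrarily close to $\rho$ in $L^1(\mu)$, we obtain convergence in measure for $g_*\mu$, which is equivalent to $\mu$.
\end{proof}

\begin{proposition}\label{prop:borel}
Let $X$ be a compact $\Gamma$-space, let $Y\subseteq X$ be a closed invariant subset that admits mollifiers, and let $D$ be a unital C*-algebra. Let $\pi$ be a unital representation of $(\rC(X)\rl\Gamma)\otimes D$ that vanishes on $\rC_0(X\setminus Y)$. Then $\pi$ extends to a representation of $(\Bor(X)\rl\Gamma)\otimes D$ that is given on $\Bor(X)$ by the Borel functional calculus.
\end{proposition}

\begin{proof}
The Borel functional calculus is covariant and commutes with $\pi(D)$. So it defines a *-homomorphism $\pi$ on finite sums $w=\sum_jf_j\lambda_{g_j}\otimes d_j$ with $f_j\in\Bor(X)$. We must show that $|\langle\pi(w)\xi,\xi'\rangle|\leq\|w\|$ for unit vectors $\xi,\xi'$.

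Passing to the subgroup generated by the $g_j$, we may assume that $\Gamma$ is countable. The spectral measure of $\xi'$ is carried by $Y$. A convex combination of its translates with strictly positive weights is a quasi-invariant measure $\mu$ on $Y$. Apply Lemma~\ref{lem:vectors} to $\mu$, and extend each $\eta_i$ to a continuous map from $X$ to the unit ball of $\cH$. For $f\in\Bor(X)$ and $g\in\Gamma$, define
\[ \Phi_i(f\lambda_g)=f^{(i,g)}\lambda_g, \qquad f^{(i,g)}(x)=\langle f|_Y\,\sigma_g\eta_i(g^{-1}x),\eta_i(x)\rangle. \]
The function $f^{(i,g)}$ is continuous and bounded by $\|f\|$.

By Fell's absorption principle, $\Psi(f\lambda_g)=f|_Y\,\sigma_g\otimes\lambda_g$ defines a representation of $\Bor(X)\rl\Gamma$ on $\cH\otimes\ell^2(\Gamma)$. For $x\in X$, define a contraction $W_x:\ell^2(\Gamma)\to\cH\otimes\ell^2(\Gamma)$ by $W_x\delta_h=\eta_i(hx)\otimes\delta_h$. Then
\[ W_x^*\Psi(f\lambda_g)W_x\delta_h=f^{(i,g)}(ghx)\,\delta_{gh}=\Pi_x(\Phi_i(f\lambda_g))\delta_h. \]
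Hence $\Phi_i$ extends to a completely positive contraction from $\Bor(X)\rl\Gamma$ to $\rC(X)\rl\Gamma$.

The functions $f^{(i,g)}$ converge to $f$ boundedly and in $\mu$-measure, so $\pi(f^{(i,g)})^*\xi'\to\pi(f)^*\xi'$. Therefore
\[ |\langle\pi(w)\xi,\xi'\rangle|=\lim_i|\langle\pi((\Phi_i\otimes\id)(w))\xi,\xi'\rangle|\leq\|w\|. \qedhere \]
\end{proof}

\subsection{Almost periodic actions}

Suppose that $\alpha$ is almost periodic. The point-norm closure $G$ of $\alpha(\Gamma)$ in $\operatorname{Aut}(A)$ is a compact group, and we write $\alpha_k$ for the automorphism $k\in G$. The groups $\Gamma$ and $G$ have the same invariant ideals. The \emph{core} of an ideal $P$ is the invariant ideal $\bigcap_{k\in G}\alpha_k(P)$. It is the kernel of
\[ \iota:A\to\rC(G,A/P), \qquad \iota(a)(k)=\alpha_k^{-1}(a)+P. \]
This map is equivariant when $\Gamma$ acts on $G$ by left translations and trivially on $A/P$. So if $P$ has zero core, then $\iota$ extends to an embedding
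\begin{equation}\label{eq:embedding}
\iota:R\to(\rC(G)\rl\Gamma)\otimes A/P.
\end{equation}
We will choose $P$ so that the support projections of ideals turn into indicator functions on $G$.

\begin{proposition}\label{prop:ap}
An exact almost periodic action is centrally exact.
\end{proposition}

\begin{proof}
Let $\pi$ be an irreducible representation of $R$ on $H$. By Lemma~\ref{lem:atomic}, it suffices to prove that $\pi(\cG)=0$. The ideal $I_0=A\cap\ker\pi$ is invariant, so by exactness $\pi$ factors through $(A/I_0)\rl\Gamma$. The bidual of the quotient map sends support projections to support projections and intertwines the expectations. It therefore maps $\cG$ into the corresponding ideal for $A/I_0$. Exactness will not be used again, so we may assume that $I_0=0$. For an invariant ideal $I$ the projection $p_I$ is central in $R^{**}$, and hence
\begin{equation}\label{eq:ergodic}
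\pi(p_I)=1\quad\text{for every nonzero invariant ideal }I.
\end{equation}

\emph{Step 1: the choice of $P$.} Let $(P_i)$ be a chain of ideals with zero core, and let $a\in A$. The sets $\{k\in G:\|\alpha_k^{-1}(a)+P_i\|=\|a\|\}$ are nonempty, compact and nested, so they have a common point. It follows that the closure of $\bigcup_iP_i$ has zero core. By Zorn's lemma, there is an ideal $P$ that is maximal among the ideals with zero core.

This ideal is prime. Indeed, two ideals that strictly contain $P$ have nonzero cores, and these cores intersect non-trivially by \eqref{eq:ergodic}. So the intersection of the two ideals is not $P$.

Let $D=A/P$ and let $\iota$ be as in \eqref{eq:embedding}. There is a unital representation $\pi'$ of $(\rC(G)\rl\Gamma)\otimes D$ on a Hilbert space $H'\supseteq H$ such that $\pi$ is the subrepresentation of $\pi'\circ\iota$ on $H$. By Proposition~\ref{prop:borel}, $\pi'$ extends to $(\Bor(G)\rl\Gamma)\otimes D$.

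\emph{Step 2: support projections.} For an ideal $J\triangleleft A$, consider the open set
\[ U_J=\{k\in G:J\not\subseteq\alpha_k(P)\}. \]
We claim that
\begin{equation}\label{eq:indicator}
\pi'(1_{U_J})\xi=\pi(p_J)\xi\quad\text{for all }\xi\in H.
\end{equation}
The functions in $\iota(J)$ vanish outside $U_J$, so \eqref{eq:indicator} holds for $\xi\in\pi(p_J)H$. Let $\xi\in\pi(q_J)H$ and $k_0\in U_J$. It is enough to show that $k_0$ is not in the support of the spectral measure of $\xi$.

Choose a positive $a\in J$ and $\eps>0$ such that $a'=(a-\eps)_+\notin\alpha_{k_0}(P)$, and let $J'$ be the ideal generated by $a'$. Put $W=\{w\in G:\|\alpha_w(a)-a\|<\eps\}$. For $w\in W$ we have $\|\alpha_w(a)+J\|<\eps$, so $\alpha_w(J')\subseteq J$. By the maximality of $P$, the core $I$ of $\alpha_{k_0}(P)+J'$ is nonzero. For $k=wk_0\in Wk_0$,
\[ I=\alpha_w(I)\subseteq\alpha_k(P)+J. \]

Let $x\in I$, let $(e_i)$ be an approximate unit for $J$, and let $f\in\rC(G)$ vanish outside $Wk_0$. By the last inclusion, the continuous functions
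\[ k\mapsto|f(k)|^2\,\|x(1-e_i)x^*+\alpha_k(P)\| \]
decrease to zero, uniformly by Dini's theorem. So $\|f\iota(x-xe_i)\|\to0$. Since $\pi(e_i)\xi=0$, this gives $\pi'(f)\pi(x)\xi=0$. Letting $x$ run through an approximate unit for $I$ and using \eqref{eq:ergodic}, we get $\pi'(f)\xi=0$. This proves \eqref{eq:indicator}.

\emph{Step 3: conclusion.} By Lemma~\ref{lem:prime}, the formula $\chi(x)(k)=\chi_P(\alpha_k^{-1}(x))$ defines a $\Gamma$-equivariant *-homomorphism $\chi:\tA\to\ell^\infty(G,D)$. It satisfies $\chi(ap_J)=\iota(a)1_{U_J}$, so its range lies in $\Bor(G)\otimes D$. It therefore induces a *-homomorphism
\[ \widehat\chi:\tA\rl\Gamma\to(\Bor(G)\rl\Gamma)\otimes D. \]
By \eqref{eq:indicator}, the equality $\pi(w)=\pi'(\widehat\chi(\kappa(w)))|_H$ holds for $w\in Rp_J$, and hence for all $w\in\tR$. So $\pi$ vanishes on $\cG=\ker\kappa$.
\end{proof}

\begin{proposition}\label{prop:automatic}
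An almost periodic action on a locally reflexive C*-algebra is exact. In particular, this holds for almost periodic actions on exact C*-algebras.
\end{proposition}

\begin{proof}
Exact C*-algebras are locally reflexive. If $A$ is locally reflexive, then for every ideal $J$ and every C*-algebra $S$, the kernel of $S\otimes A\to S\otimes A/J$ is $S\otimes J$. For these facts see \cite{EH} and \cite[Chapter~9]{BO}.

Let $J$ be an invariant ideal, and suppose that $E(b^*b)\in J$, so that every $b_g$ lies in $J$. Apply \eqref{eq:embedding} with $P=0$, and put $S=\rC(G)\rl\Gamma$. The image of $\iota(b)$ in $S\otimes A/J=\rC(G,A/J)\rl\Gamma$ has zero Fourier coefficients, so $\iota(b)\in S\otimes J$.

The map $f\mapsto\int_G\alpha_k(f(k))\,dk$ is an equivariant unital completely positive map from $\rC(G,A)$ to $A$. The induced map $S\otimes A\to R$ is a left inverse of $\iota$, and it sends $S\otimes J$ into $J\rl\Gamma=\overline{RJ}$. Hence $b\in\overline{RJ}$.
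\end{proof}

\subsection{Distal actions}\label{sec:distal}

We use the following classical facts, for which we refer to \cite{Fur,Aus,Gla}.
\begin{enumerate}[(D1)]
\item Factors of distal systems are distal, and orbit closures in distal systems are minimal.
\item (Furstenberg's structure theorem.) A minimal distal metrizable system is obtained from the one-point system by a transfinite sequence of isometric extensions, with inverse limits at limit ordinals.
\item If $\psi:Y'\to Y$ is an isometric extension of minimal metrizable systems, then there is a continuous invariant function $d$ on $Y'\times_YY'$ that restricts to a metric on each fibre. There is also an equivariant weak* continuous family of probability measures $(\nu_y)_{y\in Y}$ such that $\nu_y$ has support $\psi^{-1}(y)$.
\end{enumerate}
The measures in (D3) arise by writing $\psi$ as a quotient of a compact group extension and pushing forward Haar measure.

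\begin{lemma}\label{lem:distal}
Every minimal distal metrizable $\Gamma$-space admits mollifiers.
\end{lemma}

\begin{proof}
We construct compatible invariant measures and mollifiers by induction along the tower in (D2). At a limit ordinal, take the inverse limit of the measures. By compactness, every neighbourhood of the diagonal contains the preimage of a neighbourhood of the diagonal at an earlier stage, so mollifiers can be pulled back.

Now let $\psi:Y'\to Y$ be as in (D3), and suppose that $Y$ admits mollifiers with respect to $\nu$. Put $\nu'=\int\nu_y\,d\nu(y)$, and fix a triple $(F,\eps,U)$ for $Y'$ with $\eps<1$. Choose $\delta>0$ such that $\{d\leq\delta\}\subseteq U$. The function
\[ w(x,z)=\frac{(\delta-d(x,z))_+}{\int(\delta-d(x,z'))_+\,d\nu_{\psi(x)}(z')} \]
is well defined, continuous and invariant on $Y'\times_YY'$. Extend it to a non-negative continuous function $w$ on $Y'\times Y'$ that vanishes outside $U$. By compactness, there is an open neighbourhood $V$ of the diagonal in $Y\times Y$ such that
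\begin{align*}
|w(gx,gz)-w(x,z)|&\leq\eps&&\text{if }g\in F\text{ and }(\psi(x),\psi(z))\in V,\\
\Bigl|\int w(x,z)\,d\nu_y(z)-1\Bigr|&\leq\eps&&\text{if }(\psi(x),y)\in V.
\end{align*}
Let $m$ be an $(F,\eps/\|w\|_\infty,V)$-mollifier on $Y$, and put $m'(x,z)=m(\psi(x),\psi(z))\,w(x,z)$. Then $c(x)=\int m'(x,z)\,d\nu'(z)$ is within $\eps$ of $1$, and
\[ \int|m'(gx,gz)-m'(x,z)|\,d\nu'(z)\leq2\eps\quad\text{for }g\in F. \]
Hence $m'(x,z)/c(x)$ is an $(F,4\eps,U)$-mollifier on $Y'$.
\end{proof}

\begin{proposition}\label{prop:distal}
If $X$ is a distal compact metrizable $\Gamma$-space, then the action on $A=\rC(X)$ is centrally exact.
\end{proposition}

\begin{proof}
Let $\pi$ be an irreducible representation of $R$, and write $A\cap\ker\pi=\rC_0(X\setminus Y)$. If $O\subseteq X$ is an invariant open set that meets $Y$, then $\pi(1_O)=1$ by irreducibility, so $O\cap Y$ is dense in $Y$. By Baire's theorem $Y$ has a dense orbit, and so it is minimal by (D1). By Lemma~\ref{lem:distal} and Proposition~\ref{prop:borel}, $\pi$ extends to $\Bor(X)\rl\Gamma$.

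Lemma~\ref{lem:prime}, applied at each point of $X$, gives an equivariant *-homomorphism $\tA\to\Bor(X)$ that sends $fp_{\rC_0(O)}$ to $f1_O$. So $\pi|_{\tR}$ factors through $\kappa$, and Lemma~\ref{lem:atomic} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distal}]
The ``only if'' direction and the case $|\Gamma|\leq2$ hold for all actions on compact Hausdorff spaces, by \cite[Theorem~3]{KU}. Free actions are pointwise residually properly outer, so it remains to prove \eqref{eq:synthesis} for a distal action on $X$.

Given $b\in R$, there are a countable subgroup $\Lambda\leq\Gamma$ and a separable $\Lambda$-invariant unital C*-subalgebra $\rC(X_0)\subseteq\rC(X)$ with $b\in\rC(X_0)\rl\Lambda$. The $\Lambda$-space $X_0$ is metrizable, and it is distal by (D1). By Propositions~\ref{prop:distal} and~\ref{prop:synthesis}, $b$ lies in the C*-algebra generated by $\rC(X_0)$ and the elements $b_g\lambda_g$.
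\end{proof}

\section{Necessary conditions for a Galois correspondence}

\subsection{The general case}

In this subsection $A$ is an arbitrary unital C*-algebra.

\begin{proposition}\label{prop:necessary_exact}
An action that admits a Galois correspondence is hereditarily exact.
\end{proposition}

\begin{proof}
Let $J\triangleleft A$ and $L=\{b\in R:E(b^*b)\in J\}$. This is a closed left ideal with $LA\subseteq L$. So $L\cap L^*$ is a C*-algebra and an $A$-bimodule, and $B=A+(L\cap L^*)$ is an intermediate C*-algebra.

By the Schwarz inequality, $E(\lambda_g^*c)\in J$ for all $c\in L$ and $g\in\Gamma$. Hence if $a\lambda_g\in B$ with $g\neq e$, then $\alpha_g^{-1}(a)\in J$, that is, $a\lambda_gq_J=0$. By hypothesis, these elements together with $A$ span a dense subspace of $B$. Therefore $cq_J=E(c)q_J$ for all $c\in B$. For $b\in L$ we may take $c=b^*b$, and we obtain $bq_J=0$.
\end{proof}

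The next result handles the rigid stabilizers of order two, which are not covered by Theorem~\ref{thm:KU}(3).

\begin{proposition}\label{prop:necessary_outer}
If $|\Gamma|>4$ and $\alpha$ admits a Galois correspondence, then $\alpha$ is pointwise residually properly outer.
\end{proposition}

\begin{proof}
Suppose not. By Theorem~\ref{thm:KU}(2) and (3), there is a proper ideal $J$ such that $\Gamma_J=\{e,t\}$ has order two. Apply Theorem~\ref{thm:KU}(4) to $A/J$, and take an irreducible representation of the resulting ideal. This gives an irreducible representation $\pi$ of $A$ and a self-adjoint unitary $u$ such that $\pi(\alpha_t(a))=u\pi(a)u$ for all $a\in A$, and such that $u$ is a multiplier of a nonzero ideal of $\pi(A)$.

Let $P=\ker\pi$. Multipliers of essential ideals belong to the injective envelope \cite{FP}, so $t\in\Gamma_P$. Hence $\Gamma_P=\{e,t\}$, again by Theorem~\ref{thm:KU}(3).

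Let $\pi_\pm$ be the irreducible representations of $A\rl\{e,t\}$ that extend $\pi$ and send $\lambda_t$ to $\pm u$, and let $Q_\pm=\ker\pi_\pm$. Choose $x,x'\in A$ with $\pi(x')u=\pi(x)\neq0$. Then
\[ c=x-x'\lambda_t\in Q_+\setminus Q_-, \qquad x+x'\lambda_t\in Q_-\setminus Q_+. \]
Let $\Psi$ be the composition of $\pi_+$ with the canonical conditional expectation of $R$ onto $A\rl\{e,t\}$. We claim that $x$, $x'$ and an element $g\notin\{e,t\}$ can be chosen so that
\begin{equation}\label{eq:kill}
\Psi(\lambda_gcc^*\lambda_g^*)=0.
\end{equation}

Suppose first that $P$ is not $\Gamma$-invariant. Then $\alpha_g^{-1}(P)\not\subseteq P$ for some $g$, and necessarily $g\notin\{e,t\}$. Since $P$ is prime, there is $a\in\alpha_g^{-1}(P)$ with $ax\notin P$. Replace $x$ and $x'$ by $ax$ and $ax'$. Then $\lambda_gc\in\alpha_g(a)R$. Since $\Psi$ is an $A$-bimodule map and $\pi(\alpha_g(a))=0$, we get \eqref{eq:kill}.

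Suppose next that $P$ is $\Gamma$-invariant. Then $\Gamma_P$ is normal, so $t$ is central. Conjugation by $\Gamma$ therefore preserves $A\rl\{e,t\}$ and its ideal $P+P\lambda_t=Q_+\cap Q_-$. The ideals $Q_+$ and $Q_-$ are prime and incomparable, so they are the only minimal primes over $Q_+\cap Q_-$, and $\Gamma$ permutes them. The stabilizer of $Q_+$ has index at most two. Since $|\Gamma|>4$, it contains some $g\notin\{e,t\}$, and \eqref{eq:kill} follows.

The multiplicative domain $B$ of $\Psi$ is an intermediate C*-algebra. It contains $b=\lambda_gc$, because $\Psi(b^*b)=\Psi(bb^*)=0$. By hypothesis $B$ is the reduced crossed product of a partial subaction, so it also contains the Fourier term $\lambda_gx$ of $b$. But $\Psi(\lambda_gx)=0$, while $\Psi((\lambda_gx)^*\lambda_gx)=\pi(x^*x)\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Necessity follows from Propositions~\ref{prop:necessary_exact} and~\ref{prop:necessary_outer}. For sufficiency, by Proposition~\ref{prop:synthesis} we need only show that $\alpha$ is centrally exact. Under (a) or (b) this is Proposition~\ref{prop:lusin}. Under (c), the restriction $\alpha|_N$ is hereditarily exact by Lemma~\ref{lem:closed}. It is therefore centrally exact by Proposition~\ref{prop:fixed} or Proposition~\ref{prop:ap}, and Proposition~\ref{prop:normal} applies.
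\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
By Proposition~\ref{prop:ap}, exactness and hereditary exactness are equivalent for almost periodic actions. So the first assertion follows from Theorem~\ref{thm:criterion} with $N=\Gamma$. The second then follows from Proposition~\ref{prop:automatic}.
\end{proof}

\subsection{Commutative counterexamples}

Let $\Gamma$ be countable. Its \emph{uniform Roe algebra} is the norm closure of the operators $S$ on $\ell^2(\Gamma)$ of finite propagation, meaning that $\{gh^{-1}:S_{g,h}\neq0\}$ is finite. A \emph{ghost} is an element of this algebra whose matrix entries vanish at infinity. The ghosts form an ideal. Exactness of $\Gamma$ is equivalent to property~A \cite[Chapter~5]{BO}, and Roe and Willett \cite{RW} proved that there is a non-compact ghost whenever property~A fails. We will transplant such a ghost to a sequence of disjoint towers.

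\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Let $X$ be a free minimal compact metrizable $\Gamma$-space. Since $\Gamma$ is infinite, $X$ has no isolated points. Let $T$ be a positive ghost with essential norm greater than $1$. There are unit vectors $\xi_n\in\ell^2(\Gamma)$ with pairwise disjoint finite supports such that $\langle T\xi_n,\xi_n\rangle>1$. Fix $\eps>0$ with $2\sqrt\eps\,\|T\|<1/2$.

\emph{Step 1: the towers.} Choose points $x_n\in X$ and put $\mu_n=\sum_g|\xi_n(g)|^2\delta_{gx_n}$. Passing to a subsequence, we may assume that $\mu_n$ converges weak* to a measure $\mu$. Countable subsets of $X$ have dense complement. So by moving each $x_n$ slightly, without changing the limit $\mu$, we may assume that no orbit $\Gamma x_n$ contains an atom of $\mu$.

We now choose pairwise disjoint finite sets $F_j\subseteq\Gamma$ and nonempty open sets $O_j\subseteq X$ with the following properties.
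\begin{enumerate}[(i)]
\item The sets $g\overline{O_j}$, for $j\geq1$ and $g\in F_j$, are pairwise disjoint.
\item The closed set $Z_j=\bigcup_{i\leq j}F_i\overline{O_i}$ satisfies $\mu(Z_j)<\eps$.
\item The compression of $T$ to $\ell^2(F_j)$ has norm at least $1/2$.
\end{enumerate}
Suppose that the first $j-1$ pairs have been chosen. Take $n$ larger than the indices used so far, and so large that $\mu_n(Z_{j-1})<\eps$. Let $F_j$ consist of those $g$ in the support of $\xi_n$ for which $gx_n\notin Z_{j-1}$. The restriction of $\xi_n$ to $F_j$ is within $\sqrt\eps$ of $\xi_n$, which gives (iii). The points $gx_n$ with $g\in F_j$ are distinct, lie outside $Z_{j-1}$ and are not atoms of $\mu$. So (i) and (ii) hold for a small enough neighbourhood $O_j$ of $x_n$.

\emph{Step 2: the extension.} For $S$ of finite propagation, define an element of $\Bor(X)\rl\Gamma$ by
\[ \theta(S)=\sum_{s\in\Gamma}f_s\lambda_s, \qquad f_s=\sum_j\ \sum_{h\in F_j\cap s^{-1}F_j}S_{sh,h}\,1_{shO_j}. \]
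By (i), each $\Pi_x(\theta(S))$ is a direct sum of a zero operator and copies of the compressions of $S$ to the spaces $\ell^2(F_j)$. So $\theta$ extends to a positive contraction on the uniform Roe algebra.

Let $D$ be the quotient of $\Bor(X)$ by the ideal of functions that vanish off a meagre set. It contains $\rC(X)$. Let $b\geq0$ be the image of $\theta(T)$ in $D\rl\Gamma$. Choose a separable invariant C*-subalgebra $A=\rC(X')$ of $D$ that contains $\rC(X)$ and every $1_{O_j}$, and such that $b\in A\rl\Gamma$.

Borel sets have the Baire property, so every nonzero positive element of $D$ dominates a nonzero positive element of $\rC(X)$. Hence every nonempty open subset of $X'$ contains the preimage of a nonempty open subset of $X$. It follows that $X'$ is minimal. It also follows that for each $\delta>0$, the open set of points of $X$ whose fibre has diameter less than $\delta$ is dense. So $X'\to X$ is almost one-to-one. Finally, $X'$ is free because $X$ is.

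\emph{Step 3: hereditary exactness fails.} Let $J\triangleleft A$ be the ideal generated by the orthogonal projections $z_j=1_{F_jO_j}$. Since $T$ is a ghost and the sets $F_j$ are disjoint, the series
\[ E(b)=\sum_j\sum_{g\in F_j}T_{g,g}\,1_{gO_j} \]
converges in norm. So $E(b)\in J$, and then $E(b^*b)\in J$ because $b^*b\leq\|b\|b$. On the other hand,
\[ bz_j=\sum_{g,h\in F_j}T_{g,h}\,\lambda_g1_{O_j}\lambda_h^*. \]
The elements $\lambda_g1_{O_j}\lambda_h^*$ are nonzero matrix units, so $\|bz_j\|\geq1/2$ by (iii). Every $c\in\overline{RJ}$ satisfies $\|cz_j\|\to0$, so $b\notin\overline{RJ}$. By Proposition~\ref{prop:necessary_exact}, the action on $X'$ does not admit a Galois correspondence.
\end{proof}

\begin{thebibliography}{BEFPR21}

\bibitem[AAK25]{AAK} Anshu, T.~Amrutam and P.~Karmakar, \emph{Fej\'er property and Galois correspondence for groupoid C*-algebras}, arXiv:2511.14474.

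\bibitem[AB80]{AB} R.~J. Archbold and C.~J.~K. Batty, \emph{C*-tensor norms and slice maps}, J. London Math. Soc. (2) \textbf{22} (1980).

\bibitem[Aus88]{Aus} J.~Auslander, \emph{Minimal flows and their extensions}, North-Holland, 1988.

\bibitem[BEFPR21]{BEFPR} J.~H. Brown, R.~Exel, A.~H. Fuller, D.~R. Pitts and S.~A. Reznikoff, \emph{Intermediate C*-algebras of Cartan embeddings}, Proc. Amer. Math. Soc. Ser. B \textbf{8} (2021).

\bibitem[BO08]{BO} N.~P. Brown and N.~Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem[CS19]{CS} J.~Cameron and R.~R. Smith, \emph{A Galois correspondence for reduced crossed products of simple C*-algebras by discrete groups}, Canad. J. Math. \textbf{71} (2019).

\bibitem[EH85]{EH} E.~G. Effros and U.~Haagerup, \emph{Lifting problems and local reflexivity for C*-algebras}, Duke Math. J. \textbf{52} (1985).

\bibitem[Exe17]{Exel} R.~Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Amer. Math. Soc., 2017.

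\bibitem[FP03]{FP} M.~Frank and V.~I. Paulsen, \emph{Injective envelopes of C*-algebras as operator modules}, Pacific J. Math. \textbf{212} (2003).

\bibitem[Fur63]{Fur} H.~Furstenberg, \emph{The structure of distal flows}, Amer. J. Math. \textbf{85} (1963).

\bibitem[Gla75]{Gla} S.~Glasner, \emph{Relatively invariant measures}, Pacific J. Math. \textbf{58} (1975).

\bibitem[KU24]{KU} M.~Kennedy and D.~Ursu, \emph{Intermediate subalgebras for reduced crossed products of discrete groups}, arXiv:2406.01546.

\bibitem[KM26]{KM} B.~K. Kwa\'sniewski and R.~Meyer, \emph{C*-irreducible regular inclusions, Galois correspondence and aperiodicity}, arXiv:2609.27518.

\bibitem[LQH25]{LQH} R.~Liu, X.~Qiang and C.~Hou, \emph{On diagonal bimodules of \'etale groupoid C*-algebras}, arXiv:2511.18459.

\bibitem[Mat14]{Mat} M.~Matsumura, \emph{A characterization of amenability of group actions on C*-algebras}, J. Operator Theory \textbf{72} (2014).

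\bibitem[Osa18]{Osa} D.~Osajda, \emph{Residually finite non-exact groups}, Geom. Funct. Anal. \textbf{28} (2018).

\bibitem[OP10]{OP} N.~Ozawa and S.~Popa, \emph{On a class of $\mathrm{II}_1$ factors with at most one Cartan subalgebra}, Ann. of Math. (2) \textbf{172} (2010).

\bibitem[Ped79]{Ped} G.~K. Pedersen, \emph{C*-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem[RW14]{RW} J.~Roe and R.~Willett, \emph{Ghostbusting and property A}, J. Funct. Anal. \textbf{266} (2014).

\bibitem[Sie10]{Sie} A.~Sierakowski, \emph{The ideal structure of reduced crossed products}, M\"unster J. Math. \textbf{3} (2010).

\bibitem[Suz20]{Suz} Y.~Suzuki, \emph{Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems}, Comm. Math. Phys. \textbf{375} (2020).

\end{thebibliography}

\end{document}
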